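# A short proof of the characterisation of anti-complex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franklin, Greenberg, Stephan and Wu characterised the anti-complex sets by tiny use, by r.e. traceability, and by reducibility to Schnorr trivial sets. We give a short proof of their theorem. Its main step is the construction of a Schnorr trivial oracle, which we obtain by rounding a dominant function down to a running time. The same construction gives the proof without Kolmogorov complexity or tiny use that they noted was missing for a corollary about traceability.

## 1. The theorem

An *order* is a nondecreasing unbounded recursive function. A function is *dominant* if it is eventually at least as large as each recursive function. It is enough to check this against orders.

We write $A\le_{T(tu)}B$ (*tiny use*) if for every order $h$ some Turing reduction computes $A{\upharpoonright}m$, for all $m$, querying $B$ only below $h(m)$. For a function $F$, we have $F\le_{wtt}A$ if $F(n)=\Psi(n,A{\upharpoonright}u(n))$ for some partial recursive $\Psi$ and some recursive $u$. We always take $u$ strictly increasing.

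An *r.e. trace* for $F$ with bound $h$ is a uniformly r.e. sequence of sets with $F(n)\in T_n$ and $|T_n|\le h(n)$. The degree $\deg_{wtt}(A)$ is *r.e. traceable* if there is one order $h$ such that every $F\le_{wtt}A$ has such a trace. *Recursive traceability* of $\deg_{tt}(A)$ is defined in the same way, for $F\le_{tt}A$ and with the $T_n$ given by canonical indices. If $h\ge1$, it suffices to have $F(n)\in T_n$ for almost all $n$, since the other $T_n$ can be replaced by $\{F(n)\}$.

For a machine $M$, let $C_M(x)$ be the least length of an $M$-program for $x$. Put $C=C_U$, where $U$ is an optimal plain machine. A set $A$ is *anti-complex* if for every order $f$ we have $C(A{\upharpoonright}f(n))\le n$ for almost all $n$.

The *measure* of a prefix-free machine $M$ is $\sum_{\sigma\in\operatorname{dom}M}2^{-|\sigma|}$. A set $B$ is *Schnorr trivial* [1] if for every prefix-free $M$ of recursive measure there is a prefix-free $N$ of recursive measure with $C_N(B{\upharpoonright}m)\le C_M(0^m)+O(1)$.

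**Theorem** (Franklin, Greenberg, Stephan and Wu [3, Theorem 1.3]). *The following are equivalent for a set $A$.*

1. *$A\le_{T(tu)}B$ for some set $B$.*
2. *$A$ is anti-complex.*
3. *$\deg_{wtt}(A)$ is r.e. traceable.*
4. *$A$ is weak truth-table reducible to a Schnorr trivial set.*

### Previous work

The only proof of the whole theorem that I know is the original one [3, §3]. It consists of three lemmas, three propositions and an auxiliary four-way equivalence. It also uses both directions of the following result.

> **Franklin–Stephan [4].** A set is Schnorr trivial if and only if its truth-table degree is recursively traceable.

The hardest implication is (2)⇒(4). For it, [3] selects shortest descriptions of particular initial segments of $A$ and proves a recursive bound on them. It then takes a cofinal sequence of recursive functions with nested ranges, and places the descriptions along a diagonal through that sequence.

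Equivalences between traceability and complexity, such as (2)⇔(3), are studied more generally by Hölzl and Merkle [5] and by Kihara and Miyabe [6].

### What is new

The main change is the construction for (2)⇒(4). The $k$th oracle bit is stored at a position given by the running time of one of the first $k$ Turing machines on input $k$. These positions form a single decidable set, fixed in advance, and each bit has at most $k$ of them. This replaces the nested sequence and the diagonal through it.

We also use the set of *all* programs for initial segments of $A$. No descriptions then have to be selected or bounded, and one search procedure proves both (1) and (4). The auxiliary equivalence, the reformulations of anti-complexity and tiny use, and the separate lemma on changing trace bounds are not needed.

Several ideas come from [3]. Our function $g$ is a variant of their $g_A$, and storing programs sparsely below such a function is their plan. They also round down a dominant function, using $\Omega$ and for another purpose, in their Proposition 5.4. The counting arguments in §2.2 are standard. The last of them combines the blocking of Terwijn and Zambella [7] with an idea that [3] credits to Kummer.

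### A criterion for Schnorr triviality

Call $B$ *sparse* if for every order $f$ there are finite sets $S_n$, with canonical indices computable from $n$, such that $|S_n|\le n^2$ and
$$B\cap[0,f(n))\subseteq S_n\quad\text{for almost all }n.$$

**Lemma.** *A sparse set has recursively traceable truth-table degree and is Schnorr trivial.*

*Proof.* Given a truth-table reduction with use bounded by an order $f$, run it on input $n$ with each subset of $S_n$ as oracle. This gives a recursive trace with bound $2^{n^2}$. Apply the Franklin–Stephan theorem. ∎

This is our only use of [4]. The appendix removes it by deriving Schnorr triviality directly from the definition.

## 2. Proof of the theorem

We show that (2) implies (1) and (4), that each of these implies (3), and that (3) implies (2).

### 2.1. Condition (2) implies (1) and (4)

Let $A$ be anti-complex. Identify programs with natural numbers in length-lexicographic order, so that programs of length at most $n$ are less than $2^{n+1}$. Put
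$$P=\{k: U(k)\text{ halts and is an initial segment of }A\},$$
$$g(k)=\max\{|U(j)|: j\in P,\ j<k\},\qquad\text{where }\max\emptyset=0.$$

**The function $g$ is dominant.** Let $f$ be an order, let $k$ be large, and take $n$ with $2^{n+1}\le k<2^{n+2}$. By anti-complexity, $A{\upharpoonright}f(2^{n+2})$ has a program of length at most $n$. That program is less than $k$, so $g(k)\ge f(2^{n+2})\ge f(k)$.

**The search.** To compute $A{\upharpoonright}m$ for $m\ge1$, go through $k=0,1,2,\dots$ and ask whether $k\in P$. If so, run $U(k)$. Stop at the first output of length at least $m$, and return its first $m$ bits. This halts because $g$ is unbounded, and it is correct by the definition of $P$. By the definition of $g$,
$$\text{the search asks about }k\text{ only if }g(k)<m.\tag{$*$}$$

**Proof of (1).** Let $h$ be an order. Since $g$ dominates $k\mapsto\min\{m:h(m)>k\}$, we have $k<h(g(k))$ for almost all $k$. Build the answers for the finitely many other $k$ into the search. By $(*)$, every remaining query satisfies $k<h(g(k))\le h(m)$. Hence $A\le_{T(tu)}P$.

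**Proof of (4).** Fix a recursive pairing bijection with $\langle k,s\rangle\ge s$. Call $\langle k,s\rangle$ a *slot for $k$* if one of the first $k$ Turing machines halts on input $k$ after exactly $s$ steps. Being a slot is decidable, and each $k$ has at most $k$ slots. Define
$$b(k)=\text{the largest slot for }k\text{ that is at most }g(k),$$
$$B=\{b(k):k\in P\text{ and }b(k)\text{ exists}\}.$$

*The value $b(k)$ exists for almost all $k$, and $b$ is dominant.* Given a recursive $f$, take a Turing machine that halts on each input $k$ after $t(k)\ge f(k)$ steps. For almost all $k$, the number $\langle k,t(k)\rangle$ is a slot for $k$. As a recursive function of $k$, it is also eventually at most $g(k)$. So for almost all $k$, the value $b(k)$ exists and $b(k)\ge\langle k,t(k)\rangle\ge f(k)$.

*We have $A\le_{wtt}B$.* Run the search for $A{\upharpoonright}m$, with built-in answers for the finitely many $k$ at which $b$ is undefined. For any other query $k$, we have $b(k)\le g(k)<m$ by $(*)$. So $k\in P$ if and only if $B$ contains a number $\langle k,s\rangle<m$. Thus $B{\upharpoonright}m$ answers every query.

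*The set $B$ is sparse.* Given an order $f$, let $S_n$ consist of the slots $\langle k,s\rangle<f(n)$ with $k<n$. We can compute this finite set from $n$, and $|S_n|\le n^2$. If $n$ is large and $k\ge n$, then $b(k)\ge f(k)\ge f(n)$. Hence $B\cap[0,f(n))\subseteq S_n$.

By the Lemma, $B$ is Schnorr trivial.

### 2.2. The remaining implications

**(1)⇒(3).** Let $A\le_{T(tu)}B$ and $F(n)=\Psi(n,A{\upharpoonright}u(n))$. The order $h(m)=\min\{n:u(n)\ge m\}$ satisfies $h(u(n))=n$. So one algorithm computes $A{\upharpoonright}u(n)$, and then $F(n)$, from $B{\upharpoonright}n$. Running it on all strings of length $n$ enumerates a trace for $F$ with bound $2^n$.

**(4)⇒(3).** Let $F\le_{wtt}A\le_{wtt}B$ with $B$ Schnorr trivial, and write $F(n)=\Psi(n,B{\upharpoonright}u(n))$. The machine $M(1^n0)=0^{u(n)}$ is prefix-free and has measure $1$. So some machine $N$ satisfies $C_N(B{\upharpoonright}u(n))\le n+O(1)$. The uniformly r.e. sets
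$$T_n=\{\Psi(n,N(\sigma)):|\sigma|<2n\text{ and the computation halts}\}$$
have size at most $4^n$, and they contain $F(n)$ for almost all $n$.

**(3)⇒(2).** Let $h$ be the trace bound, which we may take strictly increasing. Given an order $f$, let $(T_n)$ be an r.e. trace for $n\mapsto A{\upharpoonright}f(h(n+1))$ with bound $h$. From $k\ge h(0)$ we can compute the $n$ with $h(n)\le k<h(n+1)$. Then $A{\upharpoonright}f(k)$ consists of the first $f(k)$ bits of the $i$th string enumerated into $T_n$, for some $i\le h(n)\le k$. It is therefore computable from the pair $(k,i)$. So $C(A{\upharpoonright}f(k))=O(\log k)$, which is at most $k$ for almost all $k$.

This proves the theorem. ∎

## 3. Traceability without complexity

After stating their theorem, the authors of [3] single out the following consequence. They remark that they know no direct proof avoiding tiny use and Kolmogorov complexity. The slot construction gives one.

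**Corollary.** *The degree $\deg_{wtt}(A)$ is r.e. traceable if and only if $A\le_{wtt}B$ for some $B$ whose truth-table degree is recursively traceable.*

*Direct proof.* Suppose that such a $B$ exists. Any $F\le_{wtt}A$ has the form $F(n)=\Psi(n,B{\upharpoonright}u(n))$. Applying $\Psi(n,\cdot)$ to a trace for $n\mapsto B{\upharpoonright}u(n)$ gives an r.e. trace for $F$ with the same bound.

Conversely, let $h$ be a trace bound for $\deg_{wtt}(A)$. Let $V(\langle e,n,i\rangle)$ be the $i$th string enumerated into the $n$th set of the $e$th uniformly r.e. sequence. Define $P$ and $g$ as in §2.1, with $V$ in place of $U$. Choose a strictly increasing recursive $r$ with $r(n)>\langle e,n,i\rangle$ whenever $e\le n$ and $i\le h(n)$.

Given an order $f$, let $e$ index a trace for $n\mapsto A{\upharpoonright}f(r(n+1))$ with bound $h$. If $n\ge e$ and $r(n)\le k<r(n+1)$, then $g(k)\ge f(r(n+1))\ge f(k)$. So $g$ is dominant.

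The search and the slot construction used only that $U$ is partial recursive and that $g$ is dominant. They therefore give a sparse $B\ge_{wtt}A$, and $\deg_{tt}(B)$ is recursively traceable by the first part of the Lemma. ∎

## Appendix. Sparse sets are Schnorr trivial, from the definition

This appendix reproves the special case of [4] used in the Lemma. A reader who takes [4] as known, as the original proof does, can skip it.

We use the Kraft–Chaitin theorem [2, §3.6]. It says that for an effectively enumerated list of requests $(l_i,x_i)$ of weight $w=\sum_i2^{-l_i}\le1$, there is a prefix-free machine $N$ of measure $w$ with $C_N(x_i)\le l_i$ for all $i$.

Let $B$ be sparse, and let $M$ be prefix-free of recursive measure. Given a rational $\varepsilon>0$, we can compute a finite part of $\operatorname{dom}M$ that omits measure at most $\varepsilon$. Hence there is an order $f$ with
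$$\sum_{|M(\sigma)|>f(n)}2^{-|\sigma|}\le2^{-n-(n+1)^2}\quad\text{for all }n.$$
By sparseness, take sets $S_n$ with $B\cap[0,f(n))\subseteq S_n$ for all $n\ge n_0$.

The *level* of $\sigma\in\operatorname{dom}M$ is the least $n\ge n_0$ with $|M(\sigma)|\le f(n)$. For each $\sigma$ of level $n$ and each $X\subseteq S_n$, issue the request $(|\sigma|,\,X{\upharpoonright}|M(\sigma)|)$. One of these requests is $(|\sigma|,\,B{\upharpoonright}|M(\sigma)|)$.

For $n\ge n_0$, the requests of level $n+1$ weigh at most $2^{(n+1)^2}2^{-n-(n+1)^2}=2^{-n}$. So for $\ell\ge n_0$, the requests of level above $\ell$ weigh at most $2^{1-\ell}$. The requests of level at most $\ell$ that come from programs of total measure at most $\varepsilon$ weigh at most $2^{\ell^2}\varepsilon$. Thus the total weight $w$ is finite, and we can compute it to within $2^{1-\ell}+2^{\ell^2}\varepsilon$ for any such $\ell$ and $\varepsilon$. Hence $w$ is recursive.

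Choose a natural number $c$ with $w\le2^c$ and add $c$ to every requested length. The Kraft–Chaitin theorem gives a prefix-free $N$ of recursive measure $2^{-c}w$ with $C_N(B{\upharpoonright}m)\le C_M(0^m)+c$ for all $m$. ∎
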